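\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fl}{\mathrm{Fl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Aspherical isospectral sets of sparse symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

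\begin{document}

\begin{abstract}
We study when the real symmetric matrices with a given spectrum and the sparsity pattern of a given graph form an aspherical space. For paths, that is, for tridiagonal matrices, this always happens, by theorems of Tomei and Mart\'inez Torres. We give a necessary and sufficient condition for every tree with at most one branch vertex and every spectrum. We also find all trees whose isospectral manifolds are aspherical: besides paths, there are three infinite families. No other connected graph has aspherical isospectral sets for all simple spectra, and only paths have them for all spectra.
\end{abstract}
\maketitle

\section{Introduction}

A finite simple graph $\Gamma$ with $n$ vertices defines a sparsity pattern: the vector space $\fs_\Gamma$ of real symmetric $n\times n$ matrices whose off-diagonal entries vanish outside the edges of $\Gamma$. Entries on edges are allowed to vanish too. For a multiset $\Lambda$ of $n$ real numbers, the {\bf isospectral set} is
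\[\cT=\cT_\Gamma(\Lambda)=\{X\in\fs_\Gamma\,|\,X\text{ has spectrum }\Lambda\}.\]
It is aspherical if each of its connected components has a contractible universal covering space.

When $\Gamma$ is a path the matrices are tridiagonal. Tomei \cite{To} proved that for simple spectrum $\cT$ is then a closed aspherical manifold, and Davis \cite{Da2} extended this to split real Lie algebras. Recently Mart\'inez Torres \cite[Theorem 1.4]{MT} proved that the tridiagonal isospectral set is aspherical for every spectrum. Other patterns have been studied mostly for simple spectrum and from the viewpoint of torus actions: stars in \cite{AB}, cycles in \cite{A}, and general graphs in \cite{AS}. We know of no earlier asphericity theorem for a connected graph other than a path. (Work of Gal and Januszkiewicz on the homology of the star case is announced in \cite{AB}; we have not seen it.)

The aim of this paper is to extend the theorems of Tomei and Mart\'inez Torres beyond tridiagonal matrices, and to find the graphs for which each of them is true.

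The {\bf spider} $S(\ell_1,\dots,\ell_d)$ is the tree made of a center and $d$ paths attached to it, the legs, with $\ell_1,\dots,\ell_d$ vertices. Spiders are the trees with at most one branch vertex (vertex of degree at least three). They include paths and the stars $S(1,\dots,1)$. An eigenvalue is {\bf interior} if it is neither the smallest nor the largest one.

\begin{example}\label{ex:claw}
Let $\Gamma=S(1,1,1)$ and $\Lambda=\{a,b,b,c\}$, $a<b<c$. Then $\cT$ contains the $2$-sphere
\[\begin{pmatrix}a+c-b&x_1&x_2&x_3\\x_1&b&0&0\\x_2&0&b&0\\x_3&0&0&b\end{pmatrix},\qquad x_1^2+x_2^2+x_3^2=(b-a)(c-b).\]
We shall see that this sphere is essential.
\end{example}

Our first result settles the case of spiders, with no hypothesis on the spectrum. It says that there is just one obstruction besides that of Example \ref{ex:claw}.

\begin{theorem}\label{thm:spider}
Let $\Gamma$ be a spider and let $\Lambda$ be any spectrum. Then $\cT_\Gamma(\Lambda)$ is aspherical if and only if neither of the following holds:
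\begin{enumerate}[(A)]
\item $\Gamma$ has at least three legs and some interior eigenvalue is multiple;
\item $\Gamma$ contains $S(2,2,2)$, $S(2,2,1,1)$ or $S(2,1,1,1,1)$, and $\Lambda$ contains a submultiset
\[\kappa_0\leq\kappa_1<\kappa_2<\kappa_3<\kappa_4<\kappa_5\leq\kappa_6.\]
\end{enumerate}
If neither holds, then $\cT_\Gamma(\Lambda)$ is homotopy equivalent to a compact nonpositively curved cube complex.
\end{theorem}

For a path (A) and (B) never hold, so Theorem \ref{thm:spider} contains \cite[Theorem 1.4]{MT}. Our proof is independent of that result. The main tool in \cite{MT} is the Toda flow, and by \cite{AS} no other tree admits a flow with similar properties. We use instead the spectra of the legs. They interlace $\Lambda$, and they determine the homotopy type of a fundamental chamber of $\cT$; for stars with simple spectrum this is due to Ayzenberg and Buchstaber \cite{AB}. The chamber need not be contractible, and the fundamental groups of its faces need not inject. The failure of injectivity is the origin of (B).

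Our second result concerns arbitrary trees. A simple spectrum is {\bf regular} for $\Gamma$ if it is a regular value of the map that sends $X\in\fs_\Gamma$ to its ordered eigenvalues. Regular spectra are open and dense by Sard's theorem. For a tree and a regular spectrum, $\cT$ is a closed manifold of dimension $n-1$.

\begin{theorem}\label{thm:tree}
Let $\Gamma$ be a tree and let $\Lambda$ be regular. The manifold $\cT_\Gamma(\Lambda)$ is aspherical if and only if $\Gamma$ is
\begin{equation}\label{eq:list}
\text{a path},\qquad \text{a star},\qquad S(a,b,1),\qquad\text{or}\qquad S(a,1,1,1).
\end{equation}
For these trees every simple spectrum is regular.
\end{theorem}

Our third result gives the exact range of the two tridiagonal theorems among all sparsity patterns.

\begin{theorem}\label{thm:graph}
Let $\Gamma$ be a connected graph.
\begin{enumerate}
\item $\cT_\Gamma(\Lambda)$ is aspherical for every $\Lambda$ if and only if $\Gamma$ is a path.
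\item $\cT_\Gamma(\Lambda)$ is aspherical for every simple $\Lambda$ if and only if $\Gamma$ is in the list \eqref{eq:list}.
\end{enumerate}
\end{theorem}

The three spiders in (B), and the six-vertex tree with two branch vertices, are also among the eleven forbidden minors found in \cite{BBF} for a different problem, that of having at most one multiple eigenvalue. The cases that our results leave open are listed in Remark \ref{rem:open}.

\section{Basic differential topology of the isospectral set}\label{sec:basic}

In this section we discuss regular spectra, and we describe the positive chamber of a spider and its faces by interlacing.

Homology has coefficients in $\F_2$. Sums, differences and inclusions of multisets take multiplicities into account. A continuous semialgebraic map between compact semialgebraic sets is {\bf cell-like} if it is onto and its fibers are contractible. By Smale's Vietoris theorem \cite{Sm}, a cell-like map is a homotopy equivalence. Consequently, compositions of cell-like maps are cell-like, and preimages of contractible compact semialgebraic sets under them are contractible.

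\subsection{Regular spectra}
Let $X\in\fs_\Gamma$ have simple spectrum and unit eigenvectors $v_i$. The differential of the $i$-th eigenvalue is the trace pairing with $v_iv_i^T$. Therefore $X$ is a critical point of the eigenvalue map if and only if there is a symmetric $Y\neq0$ such that
\begin{equation}\label{eq:critical}
XY=YX,\qquad Y\text{ vanishes on the diagonal and on the edges of }\Gamma.
\end{equation}
Such a $Y$ is a polynomial in $X$. This is a form of the strong spectral property used in \cite{BBF}.

\begin{proposition}\label{pro:regular}
For a spider every simple spectrum is regular.
\end{proposition}
\begin{proof}
Let $Y=\sum y_iv_iv_i^T$ satisfy \eqref{eq:critical}. We may treat each irreducible block of $X$ separately, so we assume that $X$ is non-zero on all edges. Number the center and one leg as $0,1,\dots,r$, and put $b_i=X_{i-1,i}$. Suppose that $Y_{ij}=0$ for $0\leq i\leq j\leq r$ with $j-i\leq h$, as is the case for $h=1$. For $i\geq1$ and $j=i+h\leq r$, the $(i,j)$ entry of $XY=YX$ reads
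\[b_iY_{i-1,j}=b_{j+1}Y_{i,j+1},\]
where the right side is zero if $j=r$. This gives the same vanishing for $h+1$.

Hence $Y$ vanishes on each leg and on the row of the center. The second fact gives $y_i=0$ unless $v_i$ vanishes at the center. The non-zero restrictions of these remaining $v_i$ to a leg are eigenvectors of the block of that leg, for different eigenvalues. They are linearly independent, so their coefficients $y_i$ vanish too.
\end{proof}

\subsection{The positive chamber}
Let $\Gamma$ be a tree. We write $X_e$ for the entry of $X$ on the edge $e$. Conjugation by sign matrices changes the signs of the $X_e$ arbitrarily. Replacing each $X_e$ by its absolute value thus defines a retraction $X\mapsto|X|$ of $\cT$ onto the {\bf positive chamber}
\[\Delta=\{X\in\cT\,|\,X_e\geq0\text{ for all }e\}.\]

The spectral measure of a symmetric matrix $J$ at its first vertex is the probability measure $\rho$ with $((z-J)^{-1})_{11}=\int d\rho(t)/(z-t)$. We use a classical theorem of Stieltjes (see \cite{Mo}): every probability measure with exactly $r$ atoms is the spectral measure of a unique tridiagonal symmetric $r\times r$ matrix with positive entries on the edges, and every such matrix arises in this way.

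\begin{lemma}\label{lem:path}
Let $\Gamma$ be a path. The spectral measure at an end vertex is a cell-like map from $\Delta$ to the simplex of probability measures supported in $\Lambda$. In particular, $\Delta$ is contractible.
\end{lemma}
\begin{proof}
The measure determines the first irreducible block. The rest of the matrix is an arbitrary point in the chamber of a shorter, possibly empty, path with the remaining eigenvalues. We conclude by induction.
\end{proof}

The contractibility of this chamber is proved by Morse theory in \cite{MT}.

\subsection{Interlacing and faces}
Let $\bp=(p_1,\dots,p_d)$ be a vector of non-negative integers with sum $|\bp|=N$, and let $\Lambda=\{\lambda_0\leq\dots\leq\lambda_N\}$. We denote by $\cR(\bp,\Lambda)$ the space of tuples $\mu=(\mu^1,\dots,\mu^d)$ of real multisets, $|\mu^k|=p_k$, whose sum $\{\mu_1\leq\dots\leq\mu_N\}$ satisfies
\[\lambda_{i-1}\leq\mu_i\leq\lambda_i,\qquad 1\leq i\leq N.\]
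The elements of $\mu^k$ are the {\bf letters} of color $k$. An equivalent condition is
\begin{equation}\label{eq:count}
0\leq\#\{i\,|\,\lambda_i\leq t\}-\#\{i\,|\,\mu_i\leq t\}\leq1\qquad\text{for all }t\in\R.
\end{equation}
It is not affected by deleting common elements. So if $\sum_kB_k\subset\Lambda$ and $|B_k|\leq p_k$, then
\begin{equation}\label{eq:delete}
\{\mu\in\cR(\bp,\Lambda)\,|\,B_k\subset\mu^k\text{ for all }k\}\cong\cR\Big(\bp-(|B_k|)_k,\ \Lambda-\sum_kB_k\Big).
\end{equation}

Now let $\Gamma=S(\ell)$, $\ell=(\ell_1,\dots,\ell_d)$, and $\cR=\cR(\ell,\Lambda)$. For $X\in\Delta$, let $J_k$ be the block of the $k$-th leg. By Cauchy interlacing, the spectra of the $J_k$ form a point $\mu(X)\in\cR$.

A {\bf tail} is a pair $s=(k,A)$ with $A\subset\Lambda$ and $1\leq|A|\leq\ell_k$. It is located at the edge that cuts off the last $|A|$ vertices of leg $k$. The face $\Delta_s\subset\Delta$ consists of the matrices that vanish on that edge and have spectrum $A$ on those vertices. A set $\sigma$ of tails is {\bf compatible} if on each leg its tails form a chain under inclusion, and the largest ones $A_k$ satisfy $\sum_kA_k\subset\Lambda$. (We put $A_k=\emptyset$ if there is no tail on leg $k$.) The tails whose faces contain a given matrix are compatible. For compatible $\sigma$ we set
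\[\Delta_\sigma=\bigcap_{s\in\sigma}\Delta_s,\qquad\cR_\sigma=\{\mu\in\cR\,|\,A_k\subset\mu^k\text{ for all }k\}.\]

\begin{proposition}\label{pro:interlace}
The map $\mu:\Delta\to\cR$ is cell-like, and so is $\mu:\Delta_\sigma\to\cR_\sigma$ for every compatible $\sigma$.
\end{proposition}
\begin{proof}
Let $b_k$ be the entry that joins the center $0$ to leg $k$. Let $\rho_k$ be $b_k^2$ times the spectral measure of $J_k$ at the vertex next to the center. The Schur complement formula gives
\[\frac{\det(z-X)}{\prod_k\det(z-J_k)}=z-X_{00}-\sum_k\int\frac{d\rho_k(t)}{z-t}.\]
Fix $\mu\in\cR$. After cancelling common factors, the zeros and poles of the function $\prod(z-\lambda_i)/\prod(z-\mu_i)$ interlace strictly. So it equals $z-a-\int d\rho(t)/(z-t)$ for a unique $a$ and a unique measure $\rho\geq0$, which is supported on the letters. The fiber over $\mu$ is therefore given by the conditions that $J_k$ has spectrum $\mu^k$, that $X_{00}=a$, and that $\sum\rho_k=\rho$. Sending $X$ to $(\rho_k)_k$ maps it to the non-empty convex set
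\[\Big\{(\rho_k)_k\,\Big|\,\rho_k\geq0,\ \operatorname{supp}\rho_k\subset\mu^k,\ \sum_k\rho_k=\rho\Big\}.\]
This map is cell-like by Lemma \ref{lem:path}; when $\rho_k=0$, the $k$-th factor of its fiber is the whole chamber of leg $k$. So the fiber over $\mu$ is contractible.

The face $\Delta_\sigma$ is a product of chambers of paths and of the chamber of the spider with legs $\ell_k-|A_k|$ and spectrum $\Lambda-\sum A_k$. The second claim follows from the first, Lemma \ref{lem:path} and \eqref{eq:delete}.
\end{proof}

The partial fraction argument is standard in the inverse eigenvalue problem for trees \cite{Du}. We call $\bp$ {\bf thin} if it has at most two non-zero entries.

\begin{lemma}\label{lem:thin}
The space $\cR(\bp,\Lambda)$ is contractible if $\bp$ is thin, or if all elements of $\Lambda$ but at most one equal its minimum, or if all but at most one equal its maximum.
\end{lemma}
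\begin{proof}
In the first case the spider is a path, and we apply Lemma \ref{lem:path} and Proposition \ref{pro:interlace}. In the other cases at most one letter differs from the repeated value, and we slide it to that value.
\end{proof}

\section{The homotopy of the isospectral set of a spider}\label{sec:positive}

In this section we construct the cube complexes of Theorem \ref{thm:spider}. We first reduce the problem to finding a suitable model of the chamber, and then we produce the models.

\subsection{The cube complex}
Our cube complexes are subcomplexes of products of finite graphs without loops. Such a complex is nonpositively curved if the link of each vertex is a flag complex, and it is then aspherical \cite[Theorems II.5.20 and II.4.1]{BH}.

\begin{definition}\label{def:model}
A {\bf model} for a spider $\Gamma$ and a spectrum $\Lambda$ is a cube complex $G$ together with a compact semialgebraic set $\Xi\subset\Delta\times G$ such that:
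\begin{enumerate}
\item the projection $\Xi\to\Delta$ is cell-like;
\item for every compatible $\sigma$, the projection of $\Xi\cap(\Delta_\sigma\times G)$ to $G$ is a cell-like map onto a subcomplex $G_\sigma$, and $G_\emptyset=G$;
\item for every vertex $v$ of $G$, the following simplicial complex $L_v$ is flag. Its simplices are the pairs $(c,\sigma)$, where $\sigma$ is compatible and $c$ is a cube of $G_\sigma$ containing $v$. The vertices of $(c,\sigma)$ are the edges of $c$ at $v$ and the tails in $\sigma$.
\end{enumerate}
\end{definition}

The next construction is a variant of Davis' basic construction \cite{Da1}, which is used for tridiagonal matrices in \cite{To,Da2,MT}.

\begin{proposition}\label{pro:cube}
Suppose that a model exists. Then $\cT$ is homotopy equivalent to a compact nonpositively curved cube complex. The same holds for $\cT_\tau=\{X\in\cT\,|\,|X|\in\Delta_\tau\}$, for every compatible $\tau$.
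\end{proposition}
\begin{proof}
For an edge $e$ of $\Gamma$, let $\Theta_e$ be the graph with two vertices $\pm1$, joined by one edge for each tail located at $e$. For $x\in\Theta=\prod_e\Theta_e$, let $\sigma(x)$ be the set of tails whose open edge contains a coordinate of $x$. Then
\[\cC=\{(g,x)\in G\times\Theta\,|\,\sigma(x)\text{ is compatible and }g\in G_{\sigma(x)}\}\]
is a subcomplex of $G\times\Theta$. The link of a vertex $(v,x)$ is $L_v$, so $\cC$ is nonpositively curved.

Let $\cZ\subset\cT\times G\times\Theta$ be the compact set of triples $(X,g,x)$ such that $(|X|,g)\in\Xi$ and, for each edge $e$:
\begin{itemize}
\item if $X_e\neq0$, then $x_e$ is the sign of $X_e$;
\item if $X_e=0$, then $x_e$ lies on the closed edge of the unique tail $s$ located at $e$ with $|X|\in\Delta_s$.
\end{itemize}
The fiber of $\cZ\to\cT$ over $X$ is the product of a cube and the fiber of $\Xi$ over $|X|$. The projection to $G\times\Theta$ lands in $\cC$. The map $X\mapsto|X|$ identifies its fiber over $(g,x)\in\cC$ with the fiber of $\Xi\cap(\Delta_{\sigma(x)}\times G)$ over $g$. So $\cZ\to\cT$ and $\cZ\to\cC$ are cell-like.

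For the last claim, define $\cZ_\tau\subset\cZ$ and $\cC_\tau\subset\cC$ by requiring, for each $s\in\tau$, that the corresponding coordinate of $x$ be the midpoint of the edge $s$. In the same way $\cZ_\tau\to\cT_\tau$ and $\cZ_\tau\to\cC_\tau$ are cell-like. The vertex links of the cube complex $\cC_\tau$ are links of the simplex $\tau$ in complexes $L_v$, so they are flag.
\end{proof}

\subsection{Paths and stars}
From now on $\Lambda=\{\lambda_0\leq\dots\leq\lambda_N\}$ with $N=n-1$ and $\lambda_0<\lambda_N$; if $\lambda_0=\lambda_N$, then $\cT$ is a point. We denote by $m$ and $m'$ the multiplicities of $\lambda_0$ and $\lambda_N$.

\begin{lemma}\label{lem:star}
A path has a model for every spectrum. A star has a model if its interior eigenvalues are simple.
\end{lemma}
\begin{proof}
We regard a path as a spider with one leg and take $G$ to be a point. Each $\Delta_\sigma$ is contractible by Lemma \ref{lem:path}. Compatible sets are chains, so $L_v$ is flag.

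For a star, subdivide $[\lambda_0,\lambda_N]$ at the eigenvalues into intervals, called gaps. Then $G=\cR$ and $G_\sigma=\cR_\sigma$ are subcomplexes of $[\lambda_0,\lambda_N]^d$. We take $\Xi$ to be the graph of $\mu$, so (1) and (2) follow from Proposition \ref{pro:interlace}.

A vertex of $L_v$ either moves one letter of $v$ into an adjacent gap, or is a tail that pins one letter at its value. At $v$, the difference in \eqref{eq:count} is constant on the interior of each gap. Hence allowed moves of different letters into different gaps can be performed together, while two moves into the same gap cannot. By \eqref{eq:count}, $v$ has at most $m$ letters at $\lambda_0$ and at most $m'$ at $\lambda_N$. Hence a set of pins is compatible exactly when no interior eigenvalue is pinned twice. So vertices of $L_v$ span a simplex if and only if they involve different letters, no gap is used twice, and no interior eigenvalue is pinned twice. These are conditions on pairs, which proves (3).
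\end{proof}

\subsection{The pivot graph}
For other spiders we shall keep track of just one letter. Assume that the interior eigenvalues are simple. Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and order the box $\{\bp\in\Z^d\,|\,0\leq\bp\leq\ell\}$ coordinatewise. An order ideal $\cI$ of the box is {\bf admissible} if:
\begin{enumerate}[(a)]
\item $\bp\in\cI$ whenever $|\bp|\leq m$, and $\bp\notin\cI$ whenever $|\ell-\bp|\leq m'$;
\item if $\bp\in\cI$, then $\bp$ is thin or $|\bp|\leq m$; if $\bp\notin\cI$, then $\ell-\bp$ is thin or $|\ell-\bp|\leq m'$.
\end{enumerate}

The cells of the {\bf pivot graph} $G$ are pairs $c=(\bp,\bp')$ in the box with $\bp\in\cI$ and $\bp'\notin\cI$, of two kinds:
\begin{itemize}
\item the vertices, for which $\bp'-\bp=e_h$;
\item the edges, for which $\bp'-\bp=e_h+e_{h'}$ with $h\neq h'$.
\end{itemize}
For an edge, each of the two monotone lattice paths from $\bp$ to $\bp'$ has exactly one step that leaves $\cI$. These two steps are the endpoints of the edge.

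To the cell $c$ we associate the set $\cR^c\subset\cR$ of sums of three groups of letters:
\begin{itemize}
\item the lower letters, a point of $\cR(\bp,\{\lambda_0,\dots,\lambda_{|\bp|}\})$;
\item the upper letters, a point of $\cR(\ell-\bp',\{\lambda_{|\bp'|},\dots,\lambda_N\})$;
\item the middle letters. For a vertex this is one letter of color $h$ at some $t\in[\lambda_{|\bp|},\lambda_{|\bp'|}]$. For an edge these are two letters, of colors $h$ and $h'$, at $t=\lambda_{|\bp|+1}$.
\end{itemize}
For a vertex, (a) shows that $\lambda_{|\bp|}<\lambda_{|\bp'|}$ are interior eigenvalues. Applying this to an endpoint, we see that for an edge $\lambda_{|\bp|+1}$ is interior, and so it is simple.

\begin{lemma}\label{lem:cover}
For $\mu\in\cR$, the cells $c$ with $\mu\in\cR^c$ are either a single vertex, or an edge and its two endpoints.
\end{lemma}
\begin{proof}
Let $\bn(t)\in\Z^d$ count the letters $\leq t$ of each color, and let $\bn(t^-)$ count those $<t$. There is a unique $t$ with $\bn(t^-)\in\cI$ and $\bn(t)\notin\cI$. By ordering the letters we see that $\mu\in\cR^{(\bp,\bp')}$ if and only if
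\[\bn(t^-)\leq\bp\leq\bp'\leq\bn(t),\]
and that then the middle letters are at $t$. At least one vertex satisfies this, so $\lambda_0<t<\lambda_N$. By \eqref{eq:count} there are at most two letters at $t$. Thus $\bn(t)-\bn(t^-)$ is $e_h$, $2e_h$ or $e_h+e_{h'}$ with $h\neq h'$. The first two cases give a single vertex. The third gives an edge and its endpoints.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $c$ be a cell of $G$ and let $\sigma$ be compatible. Then $\cR^c\cap\cR_\sigma$ is empty or contractible. It is non-empty if and only if $\cR^c\cap\cR_{\{s\}}\neq\emptyset$ for every $s\in\sigma$.
\end{lemma}
\begin{proof}
Let $c=(\bp,\bp')$, and consider the slice of $\cR^c\cap\cR_\sigma$ where the position $t$ of the middle letters is fixed. If $k$ is the color of a middle letter and $t\in A_k$, put $B_k=A_k-\{t\}$. Otherwise put $B_k=A_k$. The slice is defined by requiring that each $B_k$ be contained in the lower and upper letters of color $k$. For it to be non-empty we need, for every $k$,
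\begin{equation}\label{eq:slice}
B_k=B_k^-+B_k^+,\qquad|B_k^-|\leq p_k,\qquad|B_k^+|\leq\ell_k-p'_k,
\end{equation}
where $B_k^-$ consists of the elements $\leq\lambda_{|\bp|}$ and $B_k^+$ of those $\geq\lambda_{|\bp'|}$. Suppose that \eqref{eq:slice} holds. By \eqref{eq:delete} the slice is a product of two interlacing spaces. Both are contractible by (b) and Lemma \ref{lem:thin}, because the hypotheses of that lemma survive the deletion of letters and eigenvalues. For an edge there is only one slice, so the first claim follows.

For a vertex whose middle letter has color $h$, only the condition for $k=h$ depends on $t$. In the open interval we have $B_h=A_h$. At its left end only $B_h^-$ can be smaller than in the open interval, and at its right end only $B_h^+$. So the set of $t$ with non-empty slice is the closed interval, one of its ends, or empty. The projection onto this set is cell-like, and the first claim follows again.

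In both cases, non-emptiness is the conjunction over $k$ of conditions that involve only $A_k$. This proves the second claim.
\end{proof}

\begin{proposition}\label{pro:pivot}
The pivot graph of an admissible ideal is a model, with
\[\Xi=\bigcup_c\mu^{-1}(\cR^c)\times\overline{c}.\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cover}, a fiber of $\Xi\to\Delta$ is a vertex or a closed edge. The fiber of $\Xi\cap(\Delta_\sigma\times G)$ over a point of the open cell $c$ is $\Delta_\sigma\cap\mu^{-1}(\cR^c)$. It is empty or contractible by Proposition \ref{pro:interlace} and Lemma \ref{lem:cells}. This gives (1) and (2), where $G_\sigma$ is the union of the cells with $\cR^c\cap\cR_\sigma\neq\emptyset$.

Let $v=(\bp,\bp')$ and take a set of pairwise adjacent vertices of $L_v$. It consists of a set $\sigma$ of pairwise compatible tails and at most one edge of $G$. Let $c$ be that edge, or $v$ if there is none. Then $c\subset G_{\{s\}}$ for all $s\in\sigma$. By Lemma \ref{lem:cells} it is enough to show that $\sigma$ is compatible.

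The tails on each leg form a chain, and no interior eigenvalue lies in two of the $A_k$. In a point of $\cR^v$ every letter at $\lambda_0$ is a lower letter, so $A_k$ has at most $p_k$ copies of $\lambda_0$. If $|\bp|\leq m$, there are at most $m$ copies in total. Otherwise $\bp$ is thin, only two of the $A_k$ can contain $\lambda_0$, and the same bound follows from pairwise compatibility. The argument for $\lambda_N$ is symmetric. Hence $\sum A_k\subset\Lambda$.
\end{proof}

\begin{proposition}\label{pro:positive}
If neither {\rm(A)} nor {\rm(B)} holds, then $\cT$ is homotopy equivalent to a compact nonpositively curved cube complex.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:star} and Proposition \ref{pro:cube}, we may assume that $\Gamma$ is neither a path nor a star. Then the interior eigenvalues are simple. Let $q\geq2$ be the number of distinct eigenvalues.

Suppose first that $q\geq4$, so that $N\geq m+m'+1$. The order ideal
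\[\cI=\{\bp\,|\,|\ell-\bp|>m',\text{ and }\bp\text{ is thin or }|\bp|\leq m\}\]
satisfies (a) and the first half of (b). If it is not admissible, there is $\bp$ such that neither $\bp$ nor $\ell-\bp$ is thin, and $j=|\bp|$ satisfies $j>m$ and $N-j>m'$. We show that (B) holds in that case.

We have $3\leq j\leq N-3$, and $\lambda_{j-1},\lambda_j,\lambda_{j+1}$ are interior. So $\lambda_{j-3},\dots,\lambda_{j+3}$ is a submultiset as in (B). Moreover $\ell\geq\one_I+\one_J$, where $\one_I$ and $\one_J$ are the indicator vectors of two sets of three colors. If $I$ meets $J$, then $S(\one_I+\one_J)$ is one of the spiders in (B). If not, $\Gamma$ has at least six legs and is not a star, so it contains $S(2,1,1,1,1)$. This contradiction shows that $\cI$ is admissible, and Propositions \ref{pro:pivot} and \ref{pro:cube} apply.

If $q<4$, lengthen one leg by $4-q$ vertices and add $4-q$ new simple interior eigenvalues. The enlarged data satisfy neither (A) nor (B), since (B) needs five distinct eigenvalues, so they have a model. The original isospectral set is the subset $\cT_\tau$ of the new one, where $\tau$ consists of the tails that isolate the new vertices with the new eigenvalues. We conclude by the last claim of Proposition \ref{pro:cube}.
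\end{proof}

\section{Obstructions to asphericity}\label{sec:negative}

In this section we show that (A) and (B) are obstructions. We pass to small subgraphs by viewing their isospectral sets as fixed-point sets, as is done in \cite{AS} for equivariant formality.

Let $\Gamma'$ be an induced subgraph of a graph $\Gamma$, and let $\Lambda'\subset\Lambda$ have one element for each vertex of $\Gamma'$. We embed $\cT'=\cT_{\Gamma'}(\Lambda')$ in $\cT=\cT_\Gamma(\Lambda)$ by adding a fixed diagonal block with spectrum $\Lambda-\Lambda'$.

\begin{lemma}\label{lem:smith}
If $\cT$ is aspherical, then:
\begin{enumerate}
\item the kernel of $\pi_1(\cT')\to\pi_1(\cT)$ has no quotient of order two;
\item every map from a simply connected polyhedron to $\cT'$ is zero on reduced homology.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the $2$-group of sign matrices that are the identity on $\Gamma'$. Its fixed points in $\cT$ are the sums of a block on $\Gamma'$ and a diagonal block, so $\cT'$ is open and closed in $\cT^H$. Choose a base point in $\cT'$ and a lift of it to the universal covering space $\widetilde\cT$ of its component. The action of $H$ lifts to an action that fixes this point, and that is simplicial for a suitable triangulation.

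Since $\widetilde\cT$ is contractible and finite dimensional, $\widetilde\cT^H$ is $\F_2$-acyclic by Smith's theorem \cite[Chapter III]{Br}. By unique path lifting it is a union of components of the preimage of $\cT^H$. Being connected, it is the component of the preimage of $\cT'$ through the chosen lift. So the covering space of $\cT'$ defined by the kernel in (1) is $\F_2$-acyclic. This gives (1), and also (2), because the map lifts to that covering space.
\end{proof}

\begin{proposition}\label{pro:A}
If a tree $\Gamma$ has a branch vertex and some interior eigenvalue is multiple, then $\cT$ is not aspherical.
\end{proposition}
\begin{proof}
Take $\Gamma'=S(1,1,1)$ and $\Lambda'=\{a,b,b,c\}$ as in Example \ref{ex:claw}. Let $X\in\cT'$ be non-zero on the three edges, and suppose that exactly $j$ leaves have diagonal entry different from $b$. The rank of $X-b$ is $j+2$ if $j\leq2$, and at least three if $j=3$. This rank is two, so $j=0$ and $X$ lies on the sphere of Example \ref{ex:claw}. Thus the sphere contains a non-empty open subset of $\cT'$. Its fundamental class is non-zero in the local homology of $\cT'$ at such a point, and hence in $H_2(\cT')$. We conclude by Lemma \ref{lem:smith}(2).
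\end{proof}

\begin{proposition}\label{pro:B}
If a tree $\Gamma$ and a spectrum $\Lambda$ satisfy {\rm(B)}, then $\cT$ is not aspherical.
\end{proposition}
\begin{proof}
Write the spider in (B) as $S=S(\one_I+\one_J)$, where $I$ and $J$ are sets of three colors with a common color $k$. Give it the spectrum $\{\kappa_0,\dots,\kappa_6\}$, and let $\Delta_S$ and $\cR_S$ be its chamber and interlacing space. The face of the tail $(k,\{\kappa_3\})$ is the chamber $\Delta'$ of
\[\Gamma'=S(\one_I+\one_J-e_k),\qquad\Lambda'=\{\kappa_0,\kappa_1,\kappa_2,\kappa_4,\kappa_5,\kappa_6\}.\]
Let $\cR'$ be the interlacing space of $(\Gamma',\Lambda')$. It embeds in $\cR_S$ by adding a letter of color $k$ at $\kappa_3$. The ideal $\{|\bp|\leq2\}$ is admissible for $(\Gamma',\Lambda')$; let $G$ be its pivot graph. By Lemmas \ref{lem:cover} and \ref{lem:cells}, both projections of $\bigcup_c(\cR')^c\times\overline c\subset\cR'\times G$ are cell-like. So $\pi_1(\Delta')\cong\pi_1(\cR')\cong\pi_1(G)$ is free.

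The graph $G$ contains two triangles, with vertices
\[v_h^-=(\one_I-e_h,\ \one_I),\quad h\in I,\qquad\qquad v_h^+=(\one_I-e_k,\ \one_I-e_k+e_h),\quad h\in J.\]
They meet only at $v_k^-=v_k^+$, so the loops that go around them do not commute in $\pi_1(G)$.

On the other hand, adding multisets gives a map
\[\cR_-\times\cR_+\to\cR_S,\qquad\cR_-=\cR(\one_I,\{\kappa_0,\dots,\kappa_3\}),\quad\cR_+=\cR(\one_J,\{\kappa_3,\dots,\kappa_6\}).\]
Choose base points $x_\pm\in\cR_\pm$ whose letter of color $k$ is at $\kappa_3$. Then $\cR_-\times\{x_+\}$ and $\{x_-\}\times\cR_+$ are mapped into $\cR'$. For $h\in I$, consider the subset of $\cR_-$ where the letter of color $h$ lies in $[\kappa_2,\kappa_3]$. These three subsets are connected by Lemma \ref{lem:thin}, and any two of them meet where both letters are at $\kappa_2$. They are mapped into the sets $(\cR')^{v_h^-}$, and their intersections into the sets of the edges of the first triangle. So a loop $g_-$ in $\cR_-$, based at $x_-$, that visits them cyclically represents the first triangle. Likewise a loop $g_+$ in $\cR_+$ represents the second.

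The commutator $[g_-,g_+]$ is therefore non-trivial in $\pi_1(\cR')$ and trivial in $\pi_1(\cR_S)$. By Proposition \ref{pro:interlace}, a non-trivial element of $\pi_1(\Delta')$ dies in $\pi_1(\Delta_S)$, and hence in $\pi_1(\cT)$. So the retraction $\cT'\to\Delta'$ maps the kernel of $\pi_1(\cT')\to\pi_1(\cT)$ onto a non-trivial subgroup of a free group. Such a subgroup has a quotient of order two, and Lemma \ref{lem:smith}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spider}]
Combine Propositions \ref{pro:positive}, \ref{pro:A} and \ref{pro:B}.
\end{proof}

\section{Trees with several branch vertices and graphs with cycles}\label{sec:other}

In this section we treat the connected graphs that are not spiders, and we prove Theorems \ref{thm:tree} and \ref{thm:graph}.

\subsection{Trees with several branch vertices}

\begin{proposition}\label{pro:two}
If a tree $\Gamma$ has at least two branch vertices and $\Lambda$ is regular, then $\cT$ is not aspherical.
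\end{proposition}
\begin{proof}
The tree contains a subtree $\Gamma'$ made of a path $2,\dots,r-1$, with $r\geq4$, and a pair of leaves attached at each of its ends. Choose $r+2$ eigenvalues
\[\Lambda'=\{\kappa_1<\kappa_2<\alpha<\beta<\kappa_3<\dots<\kappa_r\},\]
and let $\Delta'$ be the chamber of $\cT'$. Let $P$ be the chamber of the path $1,\dots,r$ with spectrum $\{\kappa_1,\dots,\kappa_r\}$. On $P$ we define
\[f_1(J)=J_{11}-\alpha,\qquad f_2(J)=J_{rr}-\beta,\qquad P_i=f_i^{-1}(0),\qquad Z=P_1\cap P_2.\]
An end diagonal entry is the mean of the corresponding spectral measure. So $P_i$ is the preimage of a non-empty convex set under the map of Lemma \ref{lem:path}, and $P$, $P_1$, $P_2$ are contractible. We shall map a space with the homotopy type of the double suspension of $Z$ to $\Delta'$.

\smallskip\noindent{\it Step 1: the map.}
Regard $J\oplus(\alpha)\oplus(\beta)$ as an operator in an orthonormal basis $u_1,\dots,u_r,u_\alpha,u_\beta$. For $\theta\in[0,\pi/2]^2$, replace $u_1,u_\alpha$ by
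\[\cos\theta_1\,u_1-\sin\theta_1\,u_\alpha,\qquad\sin\theta_1\,u_1+\cos\theta_1\,u_\alpha,\]
and replace $u_r,u_\beta$ in the same way using $\theta_2$. We assign the new vectors to the two pairs of leaves, and we let $\Phi(J,\theta)$ be the resulting matrix. Its entry between the two leaves of the $i$-th pair is $\frac12\sin(2\theta_i)f_i(J)$. So we obtain
\[\Phi:\cX\to\Delta',\qquad\cX=\{(J,\theta)\in P\times[0,\pi/2]^2\,|\,\sin(2\theta_i)f_i(J)=0,\ i=1,2\}.\]
(These are semialgebraic in $\cos\theta_i$ and $\sin\theta_i$.) Let $\delta_i:\Delta'\to\R$ be the difference of the diagonal entries of the $i$-th pair of leaves. Its pullback to $\cX$, also denoted by $\delta_i$, is $\cos(2\theta_i)f_i(J)$.

\smallskip\noindent{\it Step 2: $Z$ is a manifold with corners of dimension $r-3$, and $\partial Z$ consists of its reducible matrices.}
Let $J\in Z$. It is enough to prove that the differentials of $f_1$, $f_2$ and the $r$ eigenvalues are independent on the space of tridiagonal matrices that vanish on the edges where $J$ does. If they are not, some non-zero polynomial $Y'$ in $J$ has diagonal $(c_1,0,\dots,0,c_2)$ and vanishes on the edges where $J$ is non-zero. It vanishes on the other edges too, because it has the same blocks as $J$. Write $Y'\oplus(-c_1)\oplus(-c_2)$ in the basis for $\theta=(\pi/4,\pi/4)$. The result commutes with $\Phi(J,\theta)$ and vanishes on the diagonal and on the edges of $\Gamma'$. Extended by zero, it satisfies \eqref{eq:critical} at a point of $\cT$. This contradicts the regularity of $\Lambda$.

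\smallskip\noindent{\it Step 3: $Z$ is non-empty and is not $\F_2$-acyclic.}
Let $J\in\partial Z$. Since $J_{11}=\alpha$ and $J_{rr}=\beta$, its first and last irreducible blocks each have an eigenvalue in $\{\kappa_1,\kappa_2\}$. Hence exactly one of the eigenvectors for $\kappa_1$ and $\kappa_2$ vanishes at the vertex $1$. This splits $\partial Z$ into two disjoint closed subsets.

Each subset has at least two points. Indeed, form the first $2\times2$ block with one of $\kappa_1,\kappa_2$ and one of $\kappa_3,\kappa_4$, form the last $2\times2$ block with the other two, and take the rest diagonal. The blocks can be chosen so that $J_{11}=\alpha$ and $J_{rr}=\beta$.

A compact $\F_2$-acyclic manifold of dimension one has two boundary points. In higher dimension its boundary is connected, by Lefschetz duality. So $Z$ is not $\F_2$-acyclic.

\smallskip\noindent{\it Step 4: $\cX$ is simply connected and $\Phi$ is non-zero on reduced homology.}
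If $f_i(J)\neq0$, then $\theta_i\in\{0,\pi/2\}$, and these two values give opposite signs of $\delta_i$. If $f_i(J)=0$, then $\theta_i$ is arbitrary and $\delta_i=0$. Therefore the projection to $P$ restricts to cell-like maps
\begin{gather*}
\{\pm\delta_1\geq0,\ \pm\delta_2\geq0\}\to P,\\
\{\delta_1=0,\ \pm\delta_2\geq0\}\to P_1,\qquad\{\pm\delta_1\geq0,\ \delta_2=0\}\to P_2,
\end{gather*}
for all choices of signs. All these subsets of $\cX$ are thus contractible. It follows that the two halves $\{\pm\delta_1\geq0\}$ of $\cX$ are contractible. Their intersection is a union of two contractible sets that meet in $Z\times[0,\pi/2]^2$. So $\cX$ has the homotopy type of the double suspension of $Z$, and it is simply connected.

The Mayer--Vietoris boundary maps for the signs of $\delta_1$ and then of $\delta_2$ compose to give
\[H_{j+2}(\cX)\to H_j(Z\times[0,\pi/2]^2),\qquad H_{j+2}(\Delta')\to H_j(\Delta'\cap\{\delta_1=\delta_2=0\}).\]
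These maps commute with $\Phi$. The image of the first is the reduced homology, which is non-zero for some $j$ by Step 3. It remains to see that $\Phi$ maps $Z\times[0,\pi/2]^2$ homeomorphically onto an open and closed subset of $\Delta'\cap\{\delta_1=\delta_2=0\}$.

If the two leaves of a pair have the same diagonal entry, then this entry is an eigenvalue, with an eigenvector supported on the pair. So the two common entries are locally constant on $\Delta'\cap\{\delta_1=\delta_2=0\}$. Let $W$ be the open and closed subset where they are $\alpha$ and $\beta$. It contains $\Phi(Z\times[0,\pi/2]^2)$. For $X\in W$, the two entries that join a pair to the path are not both zero, because $\alpha$ and $\beta$ are simple. Their ratio determines $\theta_i$, and undoing the rotations gives the unique preimage of $X$.

\smallskip
Since $\Delta'$ is a retract of $\cT'$, the map $\cX\to\cT'$ is non-zero on reduced homology. We conclude by Lemma \ref{lem:smith}(2).
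\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
By Proposition \ref{pro:two} only spiders need to be considered, and for them every simple spectrum is regular by Proposition \ref{pro:regular}. For simple spectrum (A) fails, and (B) holds exactly when $\Gamma$ contains one of the three spiders with seven vertices. A spider contains none of them if and only if it has at most two legs, or three legs one of which has length one, or four legs three of which have length one, or only legs of length one. This is the list \eqref{eq:list}, and Theorem \ref{thm:spider} finishes the proof.
\end{proof}

\subsection{Graphs with cycles}
For the triangle and a simple spectrum, $\cT$ is the flag manifold $\Fl_3$ of $\R^3$, whose fundamental group is finite. We transport this to longer cycles by a version with parameters of the decontraction argument in \cite{BBF}.

\begin{proposition}\label{pro:cycle}
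If $\Gamma$ contains a cycle, then there is a simple spectrum for which the fundamental group of a component of $\cT$ has torsion. In particular, $\cT$ is not aspherical.
\end{proposition}
\begin{proof}
Let $C_r$ be the cycle with $r\geq3$ vertices. We claim that for some simple $\Lambda$ there is a continuous map $\phi:\Fl_3\to\cT_{C_r}(\Lambda)$ with two properties: its values are regular points of the eigenvalue map, and the eigenlines of the smallest eigenvalue pull back to a non-trivial line bundle. For $r=3$ we take the identity.

Assume the claim for $r$ and $\Lambda=\{\lambda_1<\dots<\lambda_r\}$. Obtain $C_{r+1}$ by subdividing the edge between the vertices $1$ and $2$. For $X\in\fs_{C_r}$ put
\[w=(1,-X_{12},0,\dots,0)^T,\qquad A=X+ww^T,\qquad a=\sum_i\lambda_i-\operatorname{tr}A.\]
Since $A_{12}=0$, for $\epsilon>0$ we have
\[\widehat X_\epsilon=\begin{pmatrix}A&\epsilon^{-1}w\\\epsilon^{-1}w^T&\epsilon^{-2}+a\end{pmatrix}\in\fs_{C_{r+1}},\qquad\operatorname{tr}\widehat X_\epsilon=\sum_i\lambda_i+\epsilon^{-2}.\]
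The Schur complement of the last entry of $z-\widehat X_\epsilon$ is
\[M_\epsilon(z,X)=z-A+\frac{ww^T}{1-\epsilon^2(z-a)}.\]
It is smooth at $\epsilon=0$, where it equals $z-X$.

Let $\Psi_\epsilon(X)=(\det M_\epsilon(\lambda_i,X))_{1\leq i\leq r}$. By hypothesis $\Psi_0$ vanishes and is a submersion along the compact image of $\phi$. Apply the implicit function theorem in the directions orthogonal to $\ker d\Psi_0$. For small $\epsilon$ this gives a continuous family of maps $\phi_\epsilon$, with $\phi_0=\phi$, along which $\Psi_\epsilon$ vanishes and is a submersion.

For small $\epsilon>0$ and $X$ in the image of $\phi_\epsilon$, the matrix $\widehat X_\epsilon$ has the eigenvalues $\lambda_i$. By the trace, its remaining eigenvalue is $\epsilon^{-2}$. Its first $r$ eigenvalues have independent differentials as $X$ varies, while its trace stays constant. Adding multiples of the identity changes the trace, so $\widehat X_\epsilon$ is a regular point. Finally, its eigenline for $\lambda_1$ projects isomorphically onto $\ker M_\epsilon(\lambda_1,X)$. These kernels form a line bundle over $\Fl_3\times[0,\epsilon]$ that is non-trivial at $0$. This proves the claim.

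Now let $\Gamma$ contain $C_r$. Add to $\phi$ a diagonal block with new, distinct, larger eigenvalues. We obtain a map $\Fl_3\to\cT$ that pulls back a real line bundle non-trivially. So the finite group $\pi_1(\Fl_3)$ has non-trivial image in $\pi_1(\cT)$. The fundamental group of a finite aspherical complex is torsion free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Graphs with a cycle are excluded from both statements by Proposition \ref{pro:cycle}. For trees, (1) follows from Theorem \ref{thm:spider} and Proposition \ref{pro:A}. Statement (2) follows from Theorem \ref{thm:tree}, because every tree has regular spectra.
\end{proof}

\begin{remark}\label{rem:open}
We have not classified all pairs $(\Gamma,\Lambda)$. For a tree with several branch vertices, we do not decide asphericity when $\Lambda$ is not regular and Propositions \ref{pro:A} and \ref{pro:B} do not apply. For a graph with a cycle, we produce non-aspherical isospectral sets, but we do not know whether some regular spectrum can give an aspherical one.
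\end{remark}

\end{document}
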